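\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MM}{\mathcal M}
\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\even}{\operatorname{even}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\divisor}{\operatorname{div}}

\begin{document}

\title[Nonvarying strata of differentials]{A uniform proof that nonvarying strata are affine and tautologically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Chen's theorem that the nonvarying strata of abelian and quadratic differentials listed by Chen and M\"oller are affine and have trivial tautological rings. We divide the divisor of an abelian differential by two, or that of a quadratic differential by three, and round. The residue theorem and Clifford's theorem control the sections of the resulting divisor. One Grothendieck--Riemann--Roch computation then gives both conclusions. No classes of special divisors, Harder--Narasimhan filtrations, or deformations of singularities are needed.
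\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%

Let $\mu=(m_1,\ldots,m_n)$ be a tuple of nonzero integers with sum $k(2g-2)$. Denote by $\PP^k_g(\mu)\subset\MM_{g,n}$ the closed locus of pointed complex curves $(X,p_1,\ldots,p_n)$ for which $\sum m_ip_i$ is the divisor of a $k$-differential $q$. Throughout, $k\in\{1,2\}$ and $m_i>-k$, and for $k=2$ we require that $q$ is not the square of an abelian differential. A \emph{stratum} is a connected component $\PP$ of $\PP^k_g(\mu)$; it is smooth, hence irreducible. Its tautological ring is the subring of the rational Chow ring generated by the $\psi$, $\kappa$ and $\lambda$ classes and the class $\eta$ of the line bundle with fibers $\bbC q$. This ring is called \emph{trivial} if it vanishes in positive degrees.

A stratum is \emph{nonvarying} if all its Teichm\"uller curves have the same sum of Lyapunov exponents. The nonvarying strata listed by Chen and M\"oller \cite{CM1,CM2} are hyperelliptic, or have genus at most one, or appear in Table~\ref{table}. Our purpose is to give a simpler proof of the following theorem of Chen \cite[Theorem 1.1]{Chen}.

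\begin{theorem}
\label{thm:main}
Let $\PP$ be a hyperelliptic stratum, a stratum of genus at most one, or a stratum in Table~\ref{table}. Then the tautological ring of $\PP$ is trivial and $\PP$ is an affine variety.
\end{theorem}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|>{\raggedright\arraybackslash}p{8.2cm}|}
\hline
Type & & Signatures \\
\hline
I & $k=1$ & $(3,1)$, $(2,1,1)$, $(5,1)$, $(3,3)$, $(3,2,1)$ \\
 & $k=2$, $g=2$ & $(5,-1)$, $(6,-1^2)$, $(7,-1^3)$, $(4,1,-1)$, $(3,2,-1)$, $(5,1,-1^2)$, $(4,2,-1^2)$, $(3,3,-1^2)$, $(4,3,-1^3)$, $(3,1,1,-1)$, $(2,2,1,-1)$, $(3,2,1,-1^2)$ \\
 & $k=2$, $g=3$ & $(8)$, $(7,1)$, $(6,2)$, $(5,3)$, $(4,4)$, $(6,1,1)$, $(5,2,1)$, $(4,3,1)$, $(4,2,2)$, $(3,3,2)$, $(3,3,1,1)$, $(3,2,2,1)$, $(10,-1^2)$, $(8,1,-1)$, $(7,2,-1)$, $(5,4,-1)$, $(7,3,-1^2)$, $(5,3,1,-1)$, $(4,3,2,-1)$ \\
 & $k=2$, $g=4$ & $(10,2)$, $(8,4)$, $(7,5)$, $(7,3,2)$, $(5,4,3)$ \\
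\hline
II & $k=1$ & $(5,3)$ \\
 & $k=2$ & $(13,-1)$, $(11,1)$, $(8,3,1)$ \\
\hline
III & $k=1$, odd & $(4)$, $(2,2)$, $(6)$, $(4,2)$, $(2,2,2)$, $(8)$, $(6,2)$ \\
 & $k=2$, regular & $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$ \\
\hline
IV & $k=1$, even & $(6)$, $(4,2)$, $(8)$ \\
 & $k=2$, irregular & $(9,-1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(12)$, $(9,3)$ \\
\hline
\end{tabular}
\medskip
\caption{Every entry refers to a nonhyperelliptic component, and $-1^s$ stands for $s$ simple poles.}
\label{table}
\end{table}

We recall what the labels mean. The \emph{hyperelliptic} strata consist of hyperelliptic curves whose involution $\iota$ satisfies $\iota^*q=(-1)^kq$, with the following condition on the marked points \cite{KZ,Lanneau}. For $k=1$ they form one $\iota$-orbit. For $k=2$ they form two orbits, each of which is a conjugate pair of odd order or a Weierstrass point of order $2$ modulo $4$. The labels \emph{odd} and \emph{even} give the parity of $h^0(\frac12\divisor q)$. The labels \emph{regular} and \emph{irregular} mean that one third of the divisor of zeros of $q$ has $h^0=1$ and $h^0=2$, respectively \cite[Theorems 1.1 and 1.2]{CM2}. The list and these labels are all that we take from \cite{CM1,CM2}.

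\subsection*{Strategy of the proof}
On every stratum in the table we use the divisor
$$B=\sum_{i=1}^n\Big\lceil \frac{m_i}{k+1}\Big\rceil p_i,$$
with one point removed if its degree is too large. A holomorphic one-form $\alpha$ vanishing on $B$ gives a function $\alpha^k/q$ of very small degree, and this forces $h^0(B)$ to be constant on the stratum (Section~\ref{sec:strata}). On the other hand, $B$ is a fractional power of the log canonical bundle up to rounding, so the Grothendieck--Riemann--Roch formula for it has the same shape for all signatures. It expresses a positive combination of tautological classes as an effective boundary divisor (Section~\ref{sec:criterion}). In the interior this gives $\eta=0$, and on the closure it shows that the boundary supports an ample divisor.

\subsection*{Related works}
The proof in \cite{Chen} goes through the list in some twenty groups. For most groups it imports the class of a special divisor on a moduli space of pointed or spin curves, together with the proof from \cite{CM1,CM2} that the divisor misses the stratum. Six strata use instead the Harder--Narasimhan filtrations of \cite{YuZuo} and \cite[Appendix A]{CM2}. In each case a numerical coefficient must then be seen to be nonzero. For abelian differentials, Chen \cite[Lemma 2.1]{ChenVarying} has recently made this last step uniform. That argument applies to a whole stratum once its associated Gorenstein singularity is known to be constant, which comes from the classification of Chen and Yu \cite{CY2}. The latter also presents most of the abelian strata in the table as hypersurface complements in weighted projective spaces. The hyperelliptic strata and several strata of low genus were shown to be affine in \cite{ChenAffine}.

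We keep two ideas of \cite{Chen}: to find one extra relation among tautological divisor classes, and to use the ampleness of $\kappa$. Many of the values of $h^0$ found below were obtained stratum by stratum in \cite{CM1,CM2,YuZuo}; see also \cite{CY1}. Filtering direct images by vanishing orders at the zeros is the method of \cite{YuZuo}. Our Riemann--Roch computation is a variant of the degree one part of Chiodo's formula for roots of powers of the log canonical bundle \cite{Chiodo}. What we add is the uniform choice of divisor, the residue arguments that go with it, and the control of signs at the boundary.

These signs are needed. In \cite[Proposition 2.2]{Chen}, affineness is deduced from the vanishing of an ample class on the stratum. On its own, such vanishing gives only quasi-affineness, as $\mathbb A^2\setminus\{0\}$ shows. The class must be represented by a boundary divisor with all coefficients positive, and our relation provides one. The results of \cite{Chen} on differentials of infinite area and on extremality are independent of Theorem~\ref{thm:main} and are not discussed here.

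%%%%%%%%%%%%%%%%%
\section{A triviality and affineness criterion}
\label{sec:criterion}
%%%%%%%%%%%%%%%%%

All classes have rational coefficients. Put
$$r=k+1,\qquad a_i=m_i+k>0,\qquad \chi=2g-2+n.$$
For a family $\pi$ of pointed nodal curves with sections $P_i$ and relative dualizing class $\omega$, put $N=\omega+\sum P_i$, $\kappa_j=\pi_*(N^{j+1})$ and $\kappa=\kappa_1$. Recall that $N\cdot P_i=0$ and $\pi_*(P_i^2)=-\psi_i$. Let $\lambda=\lambda_1$, and let $\delta$ be the total boundary class. We use the following standard facts; see \cite{Mumford}, \cite{Cornalba} and \cite[Chapters XIII and XIV]{ACG} for the first three.
\begin{enumerate}
\item[(a)] On $\BM_{g,n}$ we have $12\lambda=\kappa-\sum\psi_i+\delta$. On $\MM_{g,n}$ each $\lambda_j$ is a polynomial in the $\kappa$ and $\psi$ classes.
\item[(b)] On $\BM_{g,n}$ the class $\kappa$ is ample, and $\lambda$ and the $\psi_i$ are nef.
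\item[(c)] For a line bundle $L$ on the family, $c_1(R\pi_*L)=\lambda+\frac12\pi_*\big(L\cdot(L-\omega)\big)$.
\item[(d)] The image of an affine variety under a finite surjective morphism is affine (Chevalley's theorem \cite[6.7.1]{EGA}).
\end{enumerate}

Over a stratum we have $kN=\sum a_iP_i+\pi^*\eta$. Multiplying by $P_i$ and by powers of $N$, and using (a), we recover the relations of \cite{ChenTauto}:
\begin{equation}
\label{eq:interior}
\psi_i=\frac{\eta}{a_i},\qquad \kappa_j=\chi\Big(\frac{\eta}{k}\Big)^j,\qquad
12\lambda=\Big(\frac{2g-2}{k}+\sum_{i=1}^n\Big(\frac1k-\frac1{a_i}\Big)\Big)\eta.
\end{equation}
Thus the tautological ring is trivial as soon as $\eta=0$.

\begin{proposition}
\label{prop:criterion}
Let $\PP$ be a stratum of genus $g\geq2$ with at most three poles. Fix integers $d_i$ with
$$\frac{a_i}{r}-1\leq d_i\leq \frac{a_i}{r},\qquad \sum_{i=1}^n d_i=g+k-2,$$
and put $D=\sum d_ip_i$. Suppose there is $\epsilon\in\{0,1\}$ such that, at every point of $\PP$,
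\begin{equation}
\label{eq:hyp}
\begin{gathered}
h^0(D)=1+\epsilon,\qquad H^0(D-\epsilon p_1)=\bbC\cdot 1,\\
H^0(K-D-\epsilon p_1)=\begin{cases}\bbC\cdot q&\text{if }k=1,\\ 0&\text{if }k=2.\end{cases}
\end{gathered}
\end{equation}
Then $\PP$ has trivial tautological ring and is affine.
\end{proposition}

\begin{proof}
We extend $D$ over a compactification and compute the determinant of its cohomology in two ways.

\smallskip
\emph{The family.}
Choose a normal projective variety $S$ with a finite surjective map to the closure of $\PP$ in the stack $\BM_{g,n}$. Let $\Delta\subset S$ be the support of $\delta$, so that $S\setminus\Delta$ is the preimage of $\PP$. Choose a differential $q$ of type $\mu$ on the generic fiber. Then replace $S$ by the normal finite cover obtained by adjoining an $r$-th root of a rational function that vanishes simply along every component of $\Delta$. Over the generic points of $\Delta$, the order of $q$ along each component of the stable fiber is now divisible by $r$. So is the exponent $\ell$ in the local equation $xy=t^\ell$ of each node.

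To compute Weil divisor classes on $S$ we may discard closed subsets of codimension at least two. We may therefore assume that $S$ is smooth and resolve each node $xy=t^\ell$ by inserting a chain of $\ell-1$ rational curves. This gives a nodal family $\pi\colon\XX\to S$ with smooth total space. The classes $\lambda$, $\psi_i$, $\kappa$ are unchanged, and $\delta$ counts the nodes of $\pi$. The degree of $N$ is zero on the inserted curves and positive on the other components of the fibers, which we call \emph{stable}.

Write the vertical part of the divisor of $q$ as $V+\pi^*\eta$, where $V$ is effective and contains no entire fiber. Then $V$ lies over $\Delta$, the divisor $\eta$ extends the class of that name, and
\begin{equation}
\label{eq:N}
kN=\sum a_iP_i+V+\pi^*\eta.
\end{equation}
Hence $V$ has degree zero on each inserted curve. This means that its multiplicities along a chain, including the stable components at the two ends, form an arithmetic progression. In particular, the smallest and the largest multiplicity in a fiber occur on stable components. The smallest is zero, so the multiplicities on all stable components are divisible by $r$. Define
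$$W=\lfloor V/r\rfloor,\qquad F=V/r-W,\qquad L=\OO_{\XX}\Big(\sum d_iP_i+W\Big).$$
The divisor $F$ is supported on the inserted curves, so $\pi_*(F\cdot N)=\pi_*(F\cdot P_i)=0$.

\smallskip
\emph{First computation.}
Put $u_i=d_i-a_i/r\in[-1,0]$ and $c=k/r^2$. By \eqref{eq:N},
\begin{align*}
L&=\tfrac{k}{r}N+\sum u_iP_i-F-\tfrac1r\pi^*\eta,\\
L-\omega&=-\tfrac1rN+\sum(u_i+1)P_i-F-\tfrac1r\pi^*\eta.
\end{align*}
Since $r$ is $2$ or $3$, the number $-u_i(u_i+1)$ is $0$ if $r\mid a_i$ and is $c$ otherwise. Let $\psi'$ be the sum of the $\psi_i$ with $r\mid a_i$.

The nodes behave in the same way. Each node contributes to $-\pi_*(F^2)$ the square of the difference of the multiplicities of $F$ on its two branches. If the step of the progression on a chain is divisible by $r$, then $F=0$ on that chain. Let $\delta'$ be the part of $\delta$ coming from such chains. On any other chain the multiplicities of $F$ run cyclically through $0,\frac12$, or through $0,\frac13,\frac23$ in either direction, so that $r$ consecutive nodes contribute $k/r=rc$. Thus $-\pi_*(F^2)=c(\delta-\delta')$.

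The fiber degrees of $L$ and $L-\omega$ add up to $2(k-1)$. Using (a), we get
\begin{align*}
\pi_*\big(L\cdot(L-\omega)\big)&=-c\kappa+c\Big(\sum\psi_i-\psi'\Big)-c(\delta-\delta')-\tfrac{2(k-1)}{r}\eta\\
&=-c\,(12\lambda+\psi'-\delta')-\tfrac{2(k-1)}{r}\eta.
\end{align*}
For both values of $k$ we have $1-6c=-1/r$. Hence (c) gives
\begin{equation}
\label{eq:first}
c_1(R\pi_*L)=-\tfrac1r\lambda-\tfrac c2(\psi'-\delta')-\tfrac{k-1}{r}\eta.
\end{equation}

\smallskip
\emph{Second computation.}
Let $M=\omega\otimes L^{-1}$. The divisors $W$ and $V-W$ are effective and contain no entire fiber. So by \eqref{eq:hyp}, the section $1$ gives $\pi_*L(-\epsilon P_1)\cong\OO_S$. Likewise $q$ gives $\pi_*M(-\epsilon P_1)\cong\OO_S(\eta)$ if $k=1$, while this sheaf is zero if $k=2$.

On smooth fibers $h^0(L)=1+\epsilon$ and $h^0(M)=2-k+\epsilon$ are constant, so the direct images commute with base change away from $\Delta$. If $\epsilon=1$, it follows from \eqref{eq:hyp} that the restriction maps $\pi_*L\to L|_{P_1}$ and $\pi_*M\to M|_{P_1}$ are surjective away from $\Delta$. We have just found their kernels, and the classes of their targets add up to $\psi_1$. Finally, $R^1\pi_*L$ has dual $\pi_*M$, and its torsion is supported on $\Delta$. Altogether
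\begin{equation}
\label{eq:second}
c_1(R\pi_*L)=(2-k)\eta+\epsilon\psi_1-T,
\end{equation}
where $T$ is the effective divisor, supported in $\Delta$, that records the lengths of this torsion and, if $\epsilon=1$, of the two cokernels.

\smallskip
\emph{Conclusion.}
Comparing \eqref{eq:first} and \eqref{eq:second}, we obtain on $S$ the relation
\begin{equation}
\label{eq:main}
H+\nu\eta=\tfrac c2\delta'+T,\qquad\text{where}\quad H=\tfrac1r\lambda+\tfrac c2\psi'+\epsilon\psi_1.
\end{equation}
Here $\nu=1$ for $k=1$ and $\nu=\frac13$ for $k=2$, and $H$ is nef by (b).

Restrict \eqref{eq:main} to $S\setminus\Delta$ and apply \eqref{eq:interior}. The only negative terms in the formula for $12\lambda$ come from poles, each of which contributes $-\frac12$. So $H=h\eta$ with $h\geq-\frac1{24}$, and $(h+\nu)\eta=0$ with $h+\nu>0$. Pushing forward to $\PP$ gives $\eta=0$, and the tautological ring is trivial.

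Next, multiplying \eqref{eq:N} by $N$ gives $k\kappa=\chi\eta+Z$, where $Z=\pi_*(N\cdot V)$ is effective. Eliminating $\eta$ from \eqref{eq:main}, we find
$$H+\frac{\nu k}{\chi}\kappa=\frac c2\delta'+T+\frac{\nu}{\chi}Z.$$
The left side is ample on the projective variety $S$ by (b). The right side is effective, and its support is exactly $\Delta$. Indeed, if $V\neq0$ over a component of $\Delta$, then $V$ contains a stable component of the fiber, so this component of $\Delta$ occurs in $Z$. If $V=0$ over it, then all steps are zero and it occurs in $\delta'$. Therefore $S\setminus\Delta$ is affine, and so is $\PP$ by (d).
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Nonvarying strata}
\label{sec:strata}
%%%%%%%%%%%%%%%%%

We now prove Theorem~\ref{thm:main}. After recalling the familiar cases outside Table~\ref{table} (cf.\ \cite{ChenAffine}), we verify \eqref{eq:hyp} for the four types in the table.

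\subsection{Hyperelliptic strata and genus at most one}
A stratum of genus zero is $\MM_{0,n}$, which is affine with trivial Picard group. On a hyperelliptic stratum, $q^{2/k}$ is pulled back from a quadratic differential of fixed signature on $\mathbb P^1$. Labeling the branch points gives a finite cover of the stratum that is finite over some $\MM_{0,m}$, and on this cover $(2/k)\eta$ is pulled back from $\MM_{0,m}$. Hence the stratum is affine and $\eta=0$.

A stratum of genus one is closed in $\MM_{1,n}$. This space is affine, because $\MM_{1,1}$ is affine and $\MM_{1,n+1}$ is the complement of a relatively ample divisor in the universal curve over $\MM_{1,n}$. Moreover $\psi_1$ is pulled back from $\MM_{1,1}$, where it vanishes, so $\eta=0$.

\subsection{The choice of divisor}
From now on $\PP$ is a stratum in Table~\ref{table}. Put
$$b_i=\lceil m_i/r\rceil=\lfloor a_i/r\rfloor,\qquad e_i=\max(m_i-kb_i,0),$$
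and let $B=\sum b_ip_i$ and $E=\sum e_ip_i$. For $k=1$ we have $e_i=\lfloor m_i/2\rfloor$. For $k=2$ the values are as follows.
$$
\begin{array}{c|cccccccccccccc}
m_i&-1&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
b_i&0&1&1&1&2&2&2&3&3&3&4&4&4&5\\
e_i&0&0&0&1&0&1&2&1&2&3&2&3&4&3
\end{array}
$$
One reads off that $\deg E\leq2$ in type I, that $\deg E=3$ in type II, and that $E=B$ in types III and IV. Moreover, every signature satisfies one of the following two conditions.
\begin{itemize}
\item $\deg B=g+k-2$. Then we set $D=B$. This includes types III and IV.
\item $\deg B=g+k-1$, and $m_j\equiv1\pmod r$ for some $j$. Then we fix such a $j$ and set $D=B-p_j$.
\end{itemize}
In the second case $r\mid a_j$. So in both cases $D$ is effective and meets the numerical conditions of Proposition~\ref{prop:criterion}.

By the residue theorem, a meromorphic one-form cannot have a simple pole as its only pole. We will use this several times. A first consequence is
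\begin{equation}
\label{eq:DB}
H^0(K-D)=H^0(K-B).
\end{equation}
Indeed, if $D=B-p_j$ and $\alpha$ lies in the left side but not in the right, then the one-form $\alpha^r/q$ has order $r(b_j-1)-m_j=-1$ at $p_j$ and is holomorphic elsewhere.

For $\alpha\in H^0(K-B)$, the function $f=\alpha^k/q$ has polar divisor at most $E$. It is nonconstant unless $\alpha\in\bbC q$ (for $k=1$) or $\alpha=0$ (for $k=2$). By \eqref{eq:DB} and Riemann--Roch, \emph{condition \eqref{eq:hyp} holds with $\epsilon=0$ if there is no nonconstant $f$ of this form.}

\begin{lemma}
\label{lem:degree}
In types I, II and IV, every nonconstant $f=\alpha^k/q$ with $\alpha\in H^0(K-B)$ has degree at least three, except that on $\PP^1_4(4,2)^{\even}$ its polar divisor may be $2p_1$.
\end{lemma}

\begin{proof}
Suppose $\deg f\leq2$. Then $f$ is a hyperelliptic double cover and $\deg E\geq2$. The involution $\iota$ fixes $f$ and negates $\alpha$, so $\iota^*q=(-1)^kq$. Thus $\divisor q$ is invariant and has even order at the Weierstrass points, and the marked points of odd order come in conjugate pairs of equal order. The signatures with $\deg E\geq2$ whose odd entries can be so paired are
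\begin{align*}
k=1:\quad&(4,2),\ (3,3),\ (6),\ (8);\\
k=2:\quad&(8),\ (12),\ (8,4),\ (6,2),\ (10,2),\ (6,-1^2),\ (10,-1^2),\\
&(6,1,1),\ (3,3,2),\ (3,3,-1^2),\ (3,3,1,1).
\end{align*}
In each of them the even entries are distinct, so they belong to Weierstrass points. For $(4,2)$ the polar divisor of $f$ is a fiber contained in $2p_1+p_2$, hence is $2p_1$. For the quadratic signatures $(8)$, $(12)$ and $(8,4)$, the divisor $\frac12\divisor q$ is a sum of $g-1$ fibers of $f$, so $q$ is a square. In all other cases $q$ lies in a hyperelliptic stratum. Both possibilities are excluded.
\end{proof}

\subsection{Strata of type I}
Here $\deg f\leq\deg E\leq2$. By Lemma~\ref{lem:degree} there is no nonconstant $f$, and \eqref{eq:hyp} holds with $\epsilon=0$.

\subsection{Strata of type II}
Suppose $f=\alpha^k/q$ is nonconstant. By Lemma~\ref{lem:degree} its polar divisor is exactly $E$, so $\alpha$ has order exactly $b_1$ at $p_1$. We exhibit a one-form whose only pole is a simple pole at $p_1$.

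For $\PP^1_5(5,3)$ we have $E=2p_1+p_2$, and we take $f^3q$. For $\PP^2_4(13,-1)$ we have $E=3p_1$, and we take $f^2\alpha$.

For $\PP^2_4(11,1)$ and $\PP^2_4(8,3,1)$ we have $E=3p_1$ and $E=2p_1+p_2$, respectively. The curve is not hyperelliptic: as $f\alpha=\alpha^3/q$ is holomorphic, $q=\alpha^3/(f\alpha)$ would be $\iota$-invariant, whereas its odd orders cannot be paired. Since $K-E-p_1$ has degree two, it follows that
$$h^0(K-E-p_1)\leq1<h^0(E)=h^0(K-E).$$
So some $\gamma\in H^0(K-E)$ has order exactly $e_1$ at $p_1$. We take $\alpha\gamma^2/q$. Its order is $b_1+2e_1-m_1=-1$ at $p_1$ and at least $b_i+2e_i-m_i=0$ at the other $p_i$.

In each case the residue theorem is contradicted, so \eqref{eq:hyp} holds with $\epsilon=0$.

\subsection{Strata of type III}
Here $D=B$. By Riemann--Roch, \eqref{eq:hyp} holds with $\epsilon=0$ once $h^0(B)=1$. For the regular strata this is their definition. For the odd strata, $h^0(B)$ is odd and $\deg B=g-1\leq4$. If $h^0(B)\geq3$, then Clifford's theorem shows that $g=5$, the curve is hyperelliptic, and $B$ is twice the $g^1_2$. The zeros of $q$ have distinct orders, so they are Weierstrass points. For $(8)$ this puts $q$ in the hyperelliptic stratum. For $(6,2)$ it gives $3p_1+p_2\sim4p_1$, which is impossible.

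\subsection{Strata of type IV}
Again $D=B$, and we verify \eqref{eq:hyp} with $\epsilon=1$.

Let $k=1$. Multiplication by $q$ identifies $H^0(B)$ with $H^0(K-B)$, and $H^0(B-p_1)$ with $H^0(K-B-p_1)$. As $h^0(B)$ is even, it suffices to show that every $f\in H^0(B-p_1)$ is constant. For $(6)$ and $(4,2)$ the divisor $B-p_1$ is $2p_1$ and $p_1+p_2$, so this follows from Lemma~\ref{lem:degree}. For $(8)$ the lemma forces a nonconstant $f$ to have polar divisor $3p_1$. Then $f^3q$ contradicts the residue theorem.

Let $k=2$. By definition $h^0(B)=2$, so $H^0(K-B)$ is spanned by one form $\alpha$, and $H^0(B)$ is spanned by $1$ and $f=\alpha^2/q$. If $\alpha$ had order greater than $b_1$ at $p_1$, then
$$\deg f\leq g-\min(2,b_1)\leq2,$$
contrary to Lemma~\ref{lem:degree}. So $\alpha$ has a zero, and $f$ a pole, of order exactly $b_1$ at $p_1$. Hence $H^0(K-B-p_1)=0$ and $H^0(B-p_1)=\bbC\cdot1$.

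Proposition~\ref{prop:criterion} now applies to every stratum in Table~\ref{table}, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The proof does not use the nonvarying property, and it reaches some strata outside the table. The quadratic signatures $(6,1,-1^3)$, $(3,3,1,-1^3)$, $(6,2,1,-1)$ and $(3,3,2,1,-1)$ have $\deg B=g+1$, $\deg E=2$, and an unpaired entry $1$. The argument for type I therefore shows that these strata are also affine with trivial tautological rings.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACG} E.~Arbarello, M.~Cornalba, and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem{ChenAffine} D.~Chen, \emph{Affine geometry of strata of differentials}, arXiv:1706.01142.

\bibitem{ChenTauto} D.~Chen, \emph{Tautological ring of strata of differentials}, arXiv:1708.00519.

\bibitem{Chen} D.~Chen, \emph{Nonvarying, affine, and extremal geometry of strata of differentials}, arXiv:2209.05539.

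\bibitem{ChenVarying} D.~Chen, \emph{Nonvarying and varying strata of Abelian differentials}, arXiv:2612.17279.

\bibitem{CM1} D.~Chen and M.~M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012), 2427--2479.

\bibitem{CM2} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 47 (2014), 309--369.

\bibitem{CY1} D.~Chen and F.~Yu, \emph{Filtration and splitting of the Hodge bundle on the non-varying strata of quadratic differentials}, arXiv:2306.06702.

\bibitem{CY2} D.~Chen and F.~Yu, \emph{Gorenstein singularities with $\mathbb G_m$-action and moduli spaces of holomorphic differentials}, arXiv:2507.09078.

\bibitem{Chiodo} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008), 1461--1496.

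\bibitem{Cornalba} M.~Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993), 11--20.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique II}, Publ. Math. Inst. Hautes \'Etudes Sci. 8 (1961).

\bibitem{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003), 631--678.

\bibitem{Lanneau} E.~Lanneau, \emph{Hyperelliptic components of the moduli spaces of quadratic differentials with prescribed singularities}, Comment. Math. Helv. 79 (2004), 471--501.

\bibitem{Mumford} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry, Vol.~II, Progr. Math. 36, Birkh\"auser, 1983, 271--328.

\bibitem{YuZuo} F.~Yu and K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents}, arXiv:1203.6053.

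\end{thebibliography}

\end{document}
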